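\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title{Quantized Noise Thresholds in List Language Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Kleinberg--Mullainathan model of language generation, an algorithm sees examples from an unknown language and must produce new strings of that language. Li and Zhang (2026) proved that, for uniform and non-uniform generation, tolerating one noisy example is the same as tolerating any finite number of them. We ask what happens when a constant fraction of the examples, possibly a majority, is noise. As in list decoding, the algorithm may output a list, which must contain a valid unseen string.

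We determine the noise threshold of every uniformly generatable, intersection-closed collection, and find that its only possible values are $1,\frac12,\frac13,\dots$ and $0$. The threshold is $1/\kappa$, where $\kappa$ is a new shattering parameter of the collection. Below it, lists of constant size suffice. Above it, the optimal list size is linear in the number of examples. Thus a collection that tolerates $34\%$ noise must tolerate $49\%$. The threshold is $0$ exactly when a single-output algorithm cannot tolerate one noisy string, and then $i$ noisy strings require lists of size exactly $i+1$. We next show that $1/\kappa$ is also the threshold for non-uniform generation and for generation in the limit, in particular for every countable collection closed under finite intersections. Finally, we deduce that the threshold for weak $\varepsilon$-nets in any abstract convexity space has the form $1-1/\kappa$.
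\end{abstract}

\section{Introduction}

Language models are trained on data that contains errors, and it is natural to ask how large a share of errors a learner can survive. This question has a long history in classification~\cite{AL88,KL93}. When most of the data may be corrupted, no single answer can be expected to be right, and the standard remedy is to ask for a short list of answers that contains a good one~\cite{BBV08,CSV17}. Lists are natural for generation too, since a user often draws several candidates from a model and needs only one of them to be valid.

We work in the framework of Kleinberg and Mullainathan~\cite{KM24}. An adversary picks a target $K$ from a known collection $\C$ of infinite languages and reveals its strings one at a time. From some point on, the algorithm must output strings of $K$ that it has not been shown. This task, \emph{generation in the limit}, is possible for every countable collection. Li, Raman, and Tewari~\cite{LRT25} introduced two stronger requirements. In \emph{non-uniform} generation the number of examples needed may depend only on $K$, and in \emph{uniform} generation it may depend only on $\C$.

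Raman and Raman~\cite{RR25} allowed the adversary to add finitely many strings from outside $K$. Bai, Panigrahi, and Zhang~\cite{BPZ26} showed that in the limit, each further noisy string shrinks the class of generatable collections. Li and Zhang~\cite{LZ26} found the opposite behavior for uniform and non-uniform generation: the first noisy string matters, but all finite noise levels $i\ge1$ are equivalent. Mehrotra, Velegkas, Yu, and Zhou~\cite{MVYZ26} allowed infinitely many noisy strings. They showed that every countable collection tolerates a vanishing noise rate, and characterized the countable collections that tolerate a given constant rate. All of these results concern a single output. With a single output, two disjoint languages already rule out noise rate $1/2$.

In this work we let the algorithm output a list, and we study all noise rates $\eta\in(0,1)$. We focus on intersection-closed collections, such as affine subspaces, lattices, and (for finite intersections) regular languages. For uniform generation with a single output, this restriction loses nothing (Lemma~\ref{lem:basic}). One might expect the largest tolerable noise rate to range over a continuum. We show that it is always $1/\kappa$ for some $\kappa\in\{1,2,\dots,\infty\}$, and we identify $\kappa$ by a shattering condition. The transition is abrupt: with $n$ examples, the optimal list size jumps from $O(1)$ to $\Theta(n)$. So the hierarchy of noise rates collapses on each interval $(\frac1{k+1},\frac1k)$, and is strict from one interval to the next. The collapse of finite noise levels in~\cite{LZ26} turns out to be the distinction between finite and infinite $\kappa$.

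We then show that the same threshold governs non-uniform generation and generation in the limit. It also has two meanings for ordinary single-output algorithms. It is the noise rate up to which an algorithm can avoid long runs of invalid outputs. And for collections that need not be intersection-closed, the threshold of the closure is the rate up to which a constant number of bits about the location of the noise suffices for uniform generation.

\subsection{Other Related Work}

Lists were introduced to language identification by Charikar, Pabbaraju, and Tewari~\cite{CPT26}. Other relaxations of perfect generation count mistakes~\cite{KPR26}, bound their frequency~\cite{PWZ26}, or measure regret on arbitrary data~\cite{LRT26}. Butoi and Cotterell~\cite{BC26} bound the sample complexity of generation with finite noise, and Li, Han, Jiang, and Gao~\cite{LHJG26} characterize noiseless generation in the limit.

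Mathematically, the closest work is on weak $\varepsilon$-nets in abstract convexity spaces. Moran and Yehudayoff~\cite{MY20} used Kneser graphs to show that nets of bounded size for some $\varepsilon<1/2$ force a bounded Radon number. They also gave a space whose threshold is exactly $1/2$. Holmsen and Lee~\cite{HL21}, building on~\cite{AKMM02}, proved that a bounded Radon number gives nets for every $\varepsilon>0$. Together these results say that no threshold lies in $(0,1/2)$, which corresponds to the case $k=1$ of our collapse. To our knowledge the gaps for $k\ge2$, and the parameter that locates the threshold, are new.

Our proofs borrow several ideas. Independent conflicts (Definition~\ref{def:order}) are a variant of the obstruction to the colorful Helly theorem in~\cite{HL21}, and we reuse their device of indexing sets by all partitions. Lemma~\ref{lem:helly} is a dual form of Levi's bound on Helly numbers~\cite{Lev51}. The induction in Lemma~\ref{lem:free} resembles that of Baker and Pixley~\cite{BP75}. The density increment in Lemma~\ref{lem:cover} is modeled on the work of \L uczak and Thomass\'e on chromatic thresholds~\cite{LT10}. Lemma~\ref{lem:kneser} is a weak form of a known extension of the Lov\'asz--Kneser theorem~\cite{Lov78,Alo21}.

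\section{Preliminaries}

We first fix the model and then state the results. The universe $U$ is a countably infinite set. A language is an infinite subset of $U$, and a collection is a nonempty, possibly uncountable, set of languages. We write $[N]=\{1,\dots,N\}$ and use the convention $1/\infty=0$. As in the works above, algorithms are deterministic and need not be computable.

\subsection{Generation in the Limit}

The adversary presents distinct strings $x_0,x_1,\dots$ that include every string of the target $K$. We write $S_t=\{x_0,\dots,x_t\}$, and call an output at time $t$ \emph{correct} if it lies in $K\setminus S_t$. Presented strings outside $K$ are \emph{noise}.

\begin{definition}[Noisy closure dimension~\cite{LRT25,RR25}]
For a finite set $S$, let $\C(S,i)=\{L\in\C : |S\setminus L|\le i\}$. The dimension $\NC_i(\C)$ is the supremum of $|S|$ over finite sets $S$ such that $\C(S,i)$ is nonempty and has finite intersection. It is $0$ if there is no such set.
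\end{definition}

We use two known characterizations~\cite{LRT25,RR25,LZ26}. A collection is uniformly generatable with at most $i$ noisy strings if and only if $\NC_i(\C)<\infty$. It is non-uniformly generatable without noise if and only if it is the union of a sequence $\C_0\subseteq\C_1\subseteq\cdots$ with $\NC_0(\C_j)<\infty$ for all $j$.

\begin{definition}[Closed collections]
A collection $\C$ is \emph{closed} if the intersection of any nonempty subfamily of $\C$ is either a finite set or a member of $\C$. It is \emph{finitely closed} if this holds for finite subfamilies. The \emph{closure} $\Cb$ consists of all infinite sets that are intersections of nonempty subfamilies of $\C$.
\end{definition}

The closure is a closed collection. The next lemma shows, among other things, that uniform generation with a single output does not distinguish $\C$ from $\Cb$.

\begin{lemma}\label{lem:basic}
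For every collection $\C$ and every $i$, we have $\NC_i(\Cb)=\NC_i(\C)$. Moreover, if a nonempty subfamily of $\C$ has finite intersection $I$, then $|I|\le\NC_0(\C)$.
\end{lemma}
\begin{proof}
We have $\C(S,i)\subseteq\Cb(S,i)$, and each member of $\Cb(S,i)$ is an intersection of members of $\C(S,i)$. So the two families are empty together and otherwise have the same intersection. For the second statement, $\C(I,0)$ contains the given subfamily, so it is nonempty and its intersection is the finite set $I$.
\end{proof}

\subsection{Noisy List Generation}

An $\ell$-list generator outputs at each time a set of at most $\ell$ strings, and \emph{succeeds} at that time if one of them is correct. Following~\cite{MVYZ26}, an enumeration has \emph{noise rate} $\eta$ if $|S_t\setminus K|\le\eta|S_t|$ for all sufficiently large $t$.

\begin{definition}[List generation at noise rate $\eta$]
An $\ell$-list generator generates $\C$ \emph{in the limit} at rate $\eta$ if, for every $K\in\C$ and every enumeration of $K$ with noise rate $\eta$, it succeeds at all sufficiently large times. It generates \emph{non-uniformly} at rate $\eta$ if every $K\in\C$ has a time $t^\star$ such that, on every enumeration of $K$, it succeeds whenever $t\ge t^\star$ and $|S_t\setminus K|\le\eta|S_t|$. It generates \emph{uniformly} if $t^\star$ can be taken independent of $K$.
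\end{definition}

In the uniform setting we measure the list size directly.

\begin{definition}[Optimal list size]
Let $\ell_\C(n,i)$ be the least $\ell$ such that, for every set $S$ of $n$ strings, some set of at most $\ell$ strings outside $S$ meets every language in $\C(S,i)$.
\end{definition}

Thus uniform generation with bounded lists is possible at rate $\eta$ exactly when $\ell_\C(n,\lfloor\eta n\rfloor)=O(1)$ as $n\to\infty$. We now define the parameter that decides this.

\begin{definition}[Conflicts and order]\label{def:order}
Let $\C$ be finitely closed and $k\ge2$. A \emph{$k$-conflict} is a $k$-tuple of languages from $\C$ with finite intersection. The $k$-conflicts $(L_{s,1},\dots,L_{s,k})$, $s\in[m]$, are \emph{independent} if
\[
\bigcap_{s\in[m]}\ \bigcap_{a\ne j(s)}L_{s,a}\quad\text{is infinite for every } j\colon[m]\to[k].
\]
The \emph{order} $\kappa(\C)$ is the supremum of all $k\ge 2$ such that $\C$ has $m$ independent $k$-conflicts for every $m$. If there is no such $k$, the order is $1$.
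\end{definition}

In words, dropping any one language from each conflict resolves all the conflicts at once. With noise rate $1/k$, an adversary can keep all $k$ languages of one conflict plausible, by letting each miss a different $k$-th of the sample. Independence lets it do this for many conflicts on the same sample.

If $k\ge3$, replacing the first two languages of each conflict by their intersection turns independent $k$-conflicts into independent $(k-1)$-conflicts. Hence arbitrarily many independent $k$-conflicts exist for every integer $k$ with $2\le k\le\kappa(\C)$.

\subsection{Our Results}

Our main theorem gives the growth of the optimal list size at every noise rate other than the threshold itself. Implied constants depend on $\C$ and $\eta$.

\begin{theorem}\label{thm:uniform}
Let $\C$ be a closed collection of order $\kappa$ with $d=\NC_0(\C)<\infty$, and let $0<\eta<1$.
\begin{enumerate}
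\item If $\eta<1/\kappa$, then $\ell_\C(n,\lfloor\eta n\rfloor)=O(1)$.
\item If $\eta>1/\kappa$, then $\ell_\C(n,\lfloor\eta n\rfloor)=\Theta(n)$.
\item $\kappa=\infty$ if and only if $\NC_1(\C)=\infty$. In that case $\ell_\C(n,i)=i+1$ for all $i\ge1$ and all $n\ge(i+1)(d+1)$.
\end{enumerate}
\end{theorem}

In particular, if lists of size $o(n)$ handle some noise rate above $\frac1{k+1}$, then lists of constant size handle every rate below $\frac1k$. Part~3 gives the exact price of each noisy string for the closed collections that Li and Zhang show to be intolerant of noise.

The theorem has a consequence for single outputs that needs no closure assumption. Suppose a curator knows a set $B\subseteq S$ of at most $\eta n$ examples that contains all the noise, and knows nothing else about the target. The curator sends a message depending on $S$ and $B$. From $S$ and the message, the algorithm must output one string that lies in $K\setminus S$ for every $K\in\C$ containing $S\setminus B$.

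\begin{corollary}\label{cor:hints}
Let $\C$ be any uniformly generatable collection, let $\kappa=\kappa(\Cb)$, and let $0<\eta<1$. For samples of size $n\to\infty$, the optimal message length is $O(1)$ bits if $\eta<1/\kappa$, and $\log_2n\pm O(1)$ bits if $\eta>1/\kappa$.
\end{corollary}

A second consequence is purely combinatorial. A \emph{convexity space} is a nonempty set $X$ with a family of subsets, called convex, that contains $X$ and is closed under arbitrary intersections. A \emph{weak $\varepsilon$-net} for a finite multiset $Y$ in $X$ is a set that meets every convex set containing at least $\varepsilon|Y|$ points of $Y$.

\begin{corollary}\label{cor:nets}
Every convexity space has a $\kappa\in\{1,2,\dots,\infty\}$ such that, for $0<\varepsilon<1$, weak $\varepsilon$-nets of size bounded independently of $Y$ exist if $\varepsilon>1-1/\kappa$ and do not exist if $\varepsilon<1-1/\kappa$.
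\end{corollary}

Next we show that giving the algorithm more time does not move the threshold. Say that a single-output algorithm has \emph{bounded error runs} at rate $\eta$ if there is an $\ell$ such that, for every target and every enumeration with noise rate $\eta$, eventually every $\ell$ consecutive outputs include a correct one.

\begin{theorem}\label{thm:nonuniform}
Let $\C$ be either countable and finitely closed, or closed and non-uniformly generatable without noise. Let $\kappa$ be its order and $0<\eta<1$. The following statements are all true if $\eta<1/\kappa$, and all false if $\eta>1/\kappa$:
\begin{enumerate}
\item for some $\ell$, an $\ell$-list generator generates $\C$ non-uniformly at rate $\eta$;
\item for some $\ell$, an $\ell$-list generator generates $\C$ in the limit at rate $\eta$;
\item some single-output algorithm for $\C$ has bounded error runs at rate $\eta$.
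\end{enumerate}
\end{theorem}

Finally, every possible threshold is attained by a familiar collection.

\begin{theorem}\label{thm:examples}
Let $D\ge1$. The infinite affine subspaces of $\QQ^D$ have order $1$. The infinite cosets of subgroups of $\ZZ^D$ have order $D+1$. The infinite regular languages over any finite alphabet have order $\infty$.
\end{theorem}

All three collections satisfy the hypotheses of Theorem~\ref{thm:nonuniform}, and the first two also satisfy those of Theorem~\ref{thm:uniform}. For example, two-sided arithmetic progressions have threshold exactly $1/2$.

\section{Noisy uniform list generation}\label{sec:uniform}

This section proves Theorem~\ref{thm:uniform} and its corollaries. We first construct short lists below the threshold, and then show that long lists are needed above it. Nothing in this section uses the countability of $U$.

For the next three lemmas, let $\C$ be finitely closed with finite order $k$. Fix $m\ge1$ such that $\C$ has no $m$ independent $(k+1)$-conflicts, and put
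\[
h=(k+1)^m,\qquad M=m^{h-k}.
\]
We begin by showing that every finite intersection has a small witness.

\begin{lemma}\label{lem:helly}
If finitely many languages of $\C$ have finite intersection, then so do at most $h$ of them.
\end{lemma}
\begin{proof}
Let $L_1,\dots,L_N$ be a minimal subfamily with finite intersection, and suppose $N\ge h$. Choose a surjection $\phi\colon[N]\to[k+1]^m$. For $s\in[m]$ and $a\in[k+1]$, let
\[
L_{s,a}=\bigcap\{L_t:\phi(t)_s=a\}.
\]
This is the intersection of a nonempty proper subfamily, so it is infinite and belongs to $\C$. For each $s$, the sets $L_{s,1},\dots,L_{s,k+1}$ have intersection $\bigcap_tL_t$, so they form a conflict.

Given $j\in[k+1]^m$, choose $t$ with $\phi(t)=j$. No $L_{s,a}$ with $a\ne j(s)$ involves $L_t$. So all these sets contain the infinite set $\bigcap_{t'\ne t}L_{t'}$. The $m$ conflicts are therefore independent, a contradiction.
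\end{proof}

The witnesses have $h$ members, and $h$ may be far larger than $k$. At noise rates near $1/k$, however, we can only guarantee that $k$ languages at a time overlap on the sample. The next lemma bridges this gap. Call a sequence of $h$-tuples of languages from $\C$ \emph{$j$-free} if, whenever we choose at most $j$ positions from each tuple, the chosen languages together have infinite intersection.

\begin{lemma}\label{lem:free}
No sequence of $M$ many $h$-conflicts is $k$-free.
\end{lemma}
\begin{proof}
We claim that if $k\le j<h$ and a sequence of $mM'$ tuples is $j$-free, then some $M'$ of them are $(j+1)$-free.

Split the tuples into $m$ groups of size $M'$, and suppose no group is $(j+1)$-free. Then in each group $s$ we can choose exactly $j+1$ positions from each tuple so that the chosen languages have finite intersection. Divide the chosen positions of each tuple into $k+1$ nonempty pieces, numbered $1,\dots,k+1$. Let $L_{s,a}$ be the intersection of the languages in piece $a$, over all tuples of group $s$. Then $\bigcap_aL_{s,a}$ is finite for each $s$.

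Now drop one index $a$ for each group. At most $j$ positions of each tuple remain, so the remaining sets have infinite intersection by $j$-freeness. In particular each $L_{s,a}$ is infinite and belongs to $\C$. We have found $m$ independent $(k+1)$-conflicts, a contradiction. This proves the claim.

If $M=m^{h-k}$ many $h$-conflicts were $k$-free, then $h-k$ applications of the claim would give a single $h$-free tuple. Such a tuple has infinite intersection, so it is not a conflict.
\end{proof}

Call a subfamily $\F\subseteq\C$ \emph{$d$-tame} if the intersection of each nonempty subfamily of $\F$ either has at most $d$ elements or belongs to $\C$. The following lemma is the main step of the upper bound. In Section~\ref{sec:nonuniform} it will matter that the list size does not depend on $d$.

\begin{lemma}\label{lem:cover}
For every $0<\eta<1/k$ there are constants $\ell$ and $c$, depending only on $k$, $m$ and $\eta$, with the following property. If $\F\subseteq\C$ is $d$-tame and $S$ is a finite set with $|S|>cd$, then there are $\ell$ infinite sets such that every $L\in\F$ with $|S\setminus L|\le\eta|S|$ contains one of them.
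\end{lemma}
\begin{proof}
The idea is to pick conflicts one at a time among the plausible languages. If every language we pick has a low noise rate on each region cut out so far, the conflicts become $k$-free, which cannot go on for long. A language with a high noise rate on some region is cleaner on the rest of the sample, and we handle it recursively there.

For a nonempty finite set $Y$, write $\nu(L,Y)=|Y\setminus L|/|Y|$. Set
\[
\rho=\frac{1-k\eta}2,\qquad \eta'=\eta+\frac\rho k,\qquad \delta=\frac{\rho^{M+1}}k,\qquad q=\binom hk,
\]
and note that $1-k\eta'=\rho$. Define $\ell_0=0$ and $\ell_r=1+q^M\ell_{r-1}$. Let $\F^*$ consist of the infinite intersections of nonempty subfamilies of $\F$. By tameness, $\F^*\subseteq\C$, and an intersection of members of $\F^*$ is infinite as soon as it has more than $d$ elements.

\medskip\noindent\emph{Claim.} Let $r\ge0$, and let $Y$ be a finite set with $\delta^r|Y|>d$. Let $\G\subseteq\F^*$ be finite, with $\nu(L,Y)\le\eta$ and $\nu(L,Y)<r\delta$ for all $L\in\G$. Then $\G$ can be covered by at most $\ell_r$ subfamilies, each with infinite intersection.

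\medskip
We use induction on $r$. For $r=0$ the family $\G$ is empty, so let $r\ge1$. We choose $h$-conflicts $T_1,T_2,\dots$ in turn. Once $T_1,\dots,T_s$ are chosen, a \emph{cell of level $s$} is the intersection of $Y$ with the languages in $k$ positions of each of these tuples. There are at most $q^s$ such cells, and the only cell of level $0$ is $Y$. We maintain the invariant that every cell of level $s$ has at least $\rho^s|Y|$ elements.

At level $s<M$, let
\[
\G_s=\{L\in\G:\nu(L,Z)\le\eta'\text{ for every cell $Z$ of level }s\}.
\]
If $\G_s$ is empty or has infinite intersection, we stop. Otherwise Lemma~\ref{lem:helly} gives an $h$-conflict $T_{s+1}$ of members of $\G_s$, with repetitions if necessary. Any $k$ members of $T_{s+1}$ share at least $(1-k\eta')|Z|=\rho|Z|$ elements of each cell $Z$ of level $s$. So the invariant is preserved.

If we reached level $M$, every cell would have at least $\rho^M|Y|\ge\delta^r|Y|>d$ elements. Then $T_1,\dots,T_M$ would be $k$-free, contrary to Lemma~\ref{lem:free}. Hence we stop at some level $s<M$, and one subfamily covers $\G_s$.

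Each remaining $L\in\G$ has $\nu(L,Z)>\eta'$ for some cell $Z$ of level $s$. Put $Y'=Y\setminus Z$ and $\beta=\nu(L,Y)\le\eta$. Since $(\eta'-\eta)|Z|\ge\delta|Y|$, we get
\[
0\le|Y'\setminus L|<\beta|Y|-\eta'|Z|\le\beta|Y'|-(\eta'-\eta)|Z|\le\beta|Y'|-\delta|Y|.
\]
This gives $|Y'|>\delta|Y|$, and so $\delta^{r-1}|Y'|>d$. It also gives $\nu(L,Y')<\beta-\delta$, which is less than both $\eta$ and $(r-1)\delta$. By induction applied to $Y'$, the languages associated with a given cell $Z$ are covered by $\ell_{r-1}$ subfamilies. In total we use at most $1+q^M\ell_{r-1}=\ell_r$ subfamilies, which proves the claim.

\medskip
Now take $R=\lceil1/\delta\rceil$, $\ell=\ell_R$ and $c=\delta^{-R}$. For each $L\in\F$ with $\nu(L,S)\le\eta$, let $L'$ be the intersection of all members of $\F$ that contain $L\cap S$. Then $L'\subseteq L$ and $L'\cap S=L\cap S$. Since $|L\cap S|\ge(1-\eta)|S|\ge\delta|S|>d$, we have $L'\in\F^*$. There are only finitely many sets $L'$, because $L'$ is determined by $L\cap S$. Apply the claim to these sets with $Y=S$ and $r=R$. The intersections of the resulting subfamilies are the required infinite sets.
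\end{proof}

We turn to the lower bound. It rests on the following theorem of Dold; see also~\cite[Section~6.2]{Mat03}.

\begin{theorem}[Dold~\cite{Dol83}]\label{thm:dold}
Let $p$ be prime, and let $X$ and $Y$ be finite simplicial complexes with free $\ZZ_p$-actions. If $X$ is $(N-2)$-connected and there is a continuous equivariant map $X\to Y$, then $\dim Y\ge N-1$.
\end{theorem}

The next lemma is known in a sharper form (see~\cite{Alo21}). We include a short proof by the standard method.

\begin{lemma}\label{lem:kneser}
Let $k\ge2$ and $1/k<\eta<1$. There is $c>0$ such that the following holds for all $N\ge1$. Suppose $\B_1,\dots,\B_\ell$ are families of subsets of $[N]$ that together contain every subset of size at most $\eta N$. If no family contains $k$ sets, not necessarily distinct, whose union is $[N]$, then $\ell\ge cN$.
\end{lemma}
\begin{proof}
We may assume each family is closed under taking subsets. Choose a prime $p$ such that $w=\lceil p/k\rceil$ satisfies $w/p<\eta$, and put $\theta=(1-\eta)/(1-w/p)<1$. Let $P$ be the set of nonempty partial functions $f$ from $[N]$ to $\ZZ_p$, ordered by extension, and let $|f|$ be the size of the domain of $f$. The group $\ZZ_p$ acts on $P$ by adding constants. For $j\in\ZZ_p$ and $a\in[\ell]$, define
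\[
B_j(f)=\{x: f(x)\text{ is undefined or lies in }\{j,\dots,j+w-1\}\},\qquad T_a(f)=\{j:B_j(f)\in\B_a\}.
\]
Extending $f$ shrinks each $B_j(f)$, and so enlarges each $T_a(f)$. The sets $B_0(f),B_w(f),\dots,B_{(k-1)w}(f)$ cover $[N]$, so $T_a(f)\ne\ZZ_p$. If every $T_a(f)$ is empty, then $|B_j(f)|>\eta N$ for all $j$. Averaging over $j$ gives $N-(1-w/p)|f|>\eta N$, that is, $|f|<\theta N$.

Let $Q$ be the following poset. Its lower part consists of the $f\in P$ with $|f|<\theta N$, ordered by extension. Above all of these lie the pairs $(a,T)$ with $a\in[\ell]$ and $\emptyset\ne T\subsetneq\ZZ_p$. Here $(a,T)\le(a',T')$ if $a<a'$, or if $a=a'$ and $T\subseteq T'$. The group acts on the pairs by translating $T$. Since $p$ is prime, the actions on $P$ and $Q$ are free, and hence so are the actions on their order complexes.

Map $f\in P$ to $(a,T_a(f))$, where $a$ is the largest index with $T_a(f)\ne\emptyset$. If there is no such index, map $f$ to itself. By the observations above, this is an order-preserving equivariant map $P\to Q$. The order complex of $P$ is the barycentric subdivision of the $N$-fold join of $p$ points, which is $(N-2)$-connected. By Theorem~\ref{thm:dold}, $Q$ has a chain with $N$ elements. But a chain in $Q$ has at most $\theta N+\ell(p-1)$ elements. Thus $\ell\ge(1-\theta)N/(p-1)$.
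\end{proof}

Independent conflicts let us realize this coloring problem inside the collection. In the next lemma, $K_B$ should be thought of as a target for which the examples indexed by $B$ may be noise.

\begin{lemma}\label{lem:hard}
Let $\C$ be finitely closed of order $\kappa$, and let $1/\kappa<\eta_0<1$. There is $c>0$ such that for every $N\ge 1$ there are infinite sets $I_1,\dots,I_N$, a finite set $W$, and languages $K_B\in\C$, one for each $B\subseteq[N]$ with $|B|\le\eta_0N$, such that:
\begin{enumerate}
\item[(a)] $I_x\subseteq K_B$ whenever $x\notin B$;
\item[(b)] every set $Z\subseteq U\setminus W$ that meets all the $K_B$ has at least $cN$ elements.
\end{enumerate}
If $\NC_0(\C)=d<\infty$, we can also ensure $|W|\le d$.
\end{lemma}
\begin{proof}
Choose an integer $k$ with $2\le k\le\kappa$ and $1/k<\eta_0$. Take $k^N$ independent $k$-conflicts $(L_{\pi,1},\dots,L_{\pi,k})$, indexed by the functions $\pi\colon[N]\to[k]$. Let $W$ be the union of their finite intersections, and define
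\[
I_x=\bigcap_\pi\ \bigcap_{a\ne\pi(x)}L_{\pi,a},\qquad K_B=\bigcap\{L_{\pi,a}:\pi^{-1}(a)\subseteq B\}.
\]
Each $I_x$ is infinite by independence. If $x\notin B$ and $\pi^{-1}(a)\subseteq B$, then $a\ne\pi(x)$. This proves (a). The family defining $K_B$ is nonempty, since some preimages $\pi^{-1}(a)$ are empty. As $B\ne[N]$, part (a) shows that $K_B$ is infinite, so $K_B\in\C$.

Suppose $B_1\cup\dots\cup B_k=[N]$. Choose $\pi$ with $\pi^{-1}(a)\subseteq B_a$ for every $a$. Then
\[
K_{B_1}\cap\dots\cap K_{B_k}\subseteq L_{\pi,1}\cap\dots\cap L_{\pi,k}\subseteq W.
\]
So for $z\notin W$, the family $\{B:z\in K_B\}$ contains no $k$ sets that cover $[N]$. Applying Lemma~\ref{lem:kneser} to these families, for $z\in Z$, gives (b).

Finally, suppose $\NC_0(\C)=d<\infty$. By Lemma~\ref{lem:basic}, the intersection of each conflict has at most $d$ elements. Start from a sufficiently large independent family of $k$-conflicts. By the sunflower lemma~\cite{ER60}, in which repeated sets are allowed, it contains $2k^N$ conflicts such that the intersections of any two of them meet in the same set $W$. Pair these conflicts, and intersect the two tuples of each pair position by position. Dropping the same position in both tuples of each pair shows that the new sets are infinite and form $k^N$ independent conflicts. Each has intersection exactly $W$, and $|W|\le d$. We use these conflicts in the construction above.
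\end{proof}

We can now determine the list size above the threshold.

\begin{lemma}\label{lem:linear}
Let $\C$ be closed of order $\kappa$, with $d=\NC_0(\C)<\infty$. If $1/\kappa<\eta<1$, then $\ell_\C(n,\lfloor\eta n\rfloor)=\Theta(n)$.
\end{lemma}
\begin{proof}
For the lower bound, fix $\eta_0\in(1/\kappa,\eta)$ and apply Lemma~\ref{lem:hard} with $N=n-d$. Let $S$ consist of $W$, distinct strings $y_x\in I_x\setminus W$ for $x\in[N]$, and $d-|W|$ further strings. Then $|S|=n$, and for large $n$ every $K_B$ satisfies $|S\setminus K_B|\le\eta_0N+d\le\lfloor\eta n\rfloor$. A valid list avoids $W$ and meets every $K_B$, so it has at least $c(n-d)$ entries.

For the upper bound, let $g=\lceil2(d+1)/(1-\eta)\rceil$. Split $S$ into groups of size $g$, leaving fewer than $g$ strings over. Consider each $(d+1)$-element subset $A$ of a group such that $\C(A,0)\ne\emptyset$. The intersection of $\C(A,0)$ is infinite, so we can list one unseen string from it. This list has $O(n)$ entries. A language with at most $d$ strings in every group contains at most $(1-\eta)n/2+g$ strings of $S$, which is less than $(1-\eta)n$ for large $n$. So every language in $\C(S,\lfloor\eta n\rfloor)$ contains one of the sets $A$, and hence meets the list.
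\end{proof}

It remains to treat infinite order.

\begin{lemma}\label{lem:infinite}
Let $\C$ be closed with $d=\NC_0(\C)<\infty$. Then $\kappa(\C)=\infty$ if and only if $\NC_1(\C)=\infty$. In that case $\ell_\C(n,i)=i+1$ for all $i\ge1$ and $n\ge(i+1)(d+1)$.
\end{lemma}
\begin{proof}
First suppose the order is finite, and let $h$ be as in Lemma~\ref{lem:helly}. Let $|S|>h+d$ with $\C(S,1)\ne\emptyset$. Replace each $L\in\C(S,1)$ by the intersection of all languages containing $L\cap S$. This gives finitely many members of $\C$, each missing at most one string of $S$. Any $h$ of them share more than $d$ strings, and so have infinite intersection. By Lemma~\ref{lem:helly}, all of them together have infinite intersection, and hence so does $\C(S,1)$. Thus $\NC_1(\C)\le h+d$.

Now suppose the order is infinite, and let $n\ge(i+1)(d+1)$. There is an $n$-conflict $(L_1,\dots,L_n)$ in which any $n-1$ languages have infinite intersection. Let $F=\bigcap_aL_a$, so that $|F|\le d$. For $t\le n-|F|$, choose $y_t\in\bigcap_{a\ne t}L_a\setminus F$. Since $y_t\notin L_t$, these strings are distinct, and together with $F$ they form a set $S$ of size $n$. Each $L_a$ misses at most one string of $S$. Hence $\NC_1(\C)\ge n$, and as $n$ can be arbitrarily large, $\NC_1(\C)=\infty$.

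Take any $i$ strings outside $S$. Each is missing from some $L_a$, since $F\subseteq S$. The intersection of these at most $i<n$ languages is infinite, lies in $\C(S,i)$, and avoids all $i$ strings. So $\ell_\C(n,i)\ge i+1$. Conversely, any sample of size $n$ contains $i+1$ disjoint sets $A$ of size $d+1$, and one of them is free of noise. We list one unseen string from the intersection of $\C(A,0)$ for each such $A$ with $\C(A,0)\ne\emptyset$.
\end{proof}

These lemmas together give the picture for uniform generation.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:basic}, $\C$ is $d$-tame. Part~1 follows from Lemma~\ref{lem:cover} with $\F=\C$, by listing one unseen string from each of the $\ell$ infinite sets. Part~2 is Lemma~\ref{lem:linear}, and part~3 is Lemma~\ref{lem:infinite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hints}]
Let $d=\NC_0(\C)=\NC_0(\Cb)$ and $i=\lfloor\eta n\rfloor$, and take $n$ so large that $n-i>d$. By Theorem~\ref{thm:uniform}, it suffices to show that the least number of distinct messages is $\ell_{\Cb}(n,i)$.

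Suppose we have a list for $\Cb(S,i)$. If some language of $\C$ contains $S\setminus B$, then the intersection of all such languages is infinite and belongs to $\Cb(S,i)$. The curator sends the index of a list entry in this intersection.

Conversely, given a message scheme, list its unseen outputs on $S$ over all messages. Let $K\in\Cb(S,i)$ and $B=S\setminus K$. The output for this $B$ lies in every member of $\C$ that contains $S\setminus B$. Since $K$ is an intersection of such members, the output lies in $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nets}]
Let $U=X\times\NN$, and let $\C$ consist of the sets $A\times\NN$ with $A$ nonempty and convex. This collection is closed and has $\NC_0(\C)=0$. Samples in $U$ project to multisets in $X$. Every multiset arises in this way, and repeating all its points equally often makes it as large as we like without changing its nets. A list for noise rate $1-\varepsilon$ projects to a weak $\varepsilon$-net, and a net lifts to a list by taking unseen copies of its points. Now apply Theorem~\ref{thm:uniform} with $\eta=1-\varepsilon$.
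\end{proof}

\section{Noisy non-uniform list generation}\label{sec:nonuniform}

We now carry the results of the previous section over to non-uniform generation and generation in the limit, and then compute the examples. The algorithm works with larger and larger subcollections. The list size stays fixed because Lemma~\ref{lem:cover} gives the same $\ell$ for all of them.

\begin{lemma}\label{lem:nonunif-upper}
Let $\C$ satisfy the hypotheses of Theorem~\ref{thm:nonuniform}, and let $0<\eta<1/\kappa(\C)$. Then statements 1, 2 and 3 of that theorem hold.
\end{lemma}
\begin{proof}
We can write $\C$ as the union of a sequence $\C_0\subseteq\C_1\subseteq\cdots$ in which each $\C_j$ is $d_j$-tame for some finite $d_j$. If $\C$ is countable and finitely closed, we take the $\C_j$ finite, so that each has only finitely many intersections. If $\C$ is closed and non-uniformly generatable, we take them with $\NC_0(\C_j)<\infty$ and apply Lemma~\ref{lem:basic}.

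Let $\ell$ and $c$ be given by Lemma~\ref{lem:cover}. At time $t$, let $j(t)$ be the largest $j\le t$ with $cd_j<|S_t|$, and output arbitrarily if there is none. Apply Lemma~\ref{lem:cover} to $\C_{j(t)}$ and $S_t$, and list one unseen string from each of the $\ell$ infinite sets. If $K\in\C_{j_0}$ and $t\ge\max(j_0,cd_{j_0})$, then $j(t)\ge j_0$. So one of the sets lies inside $K$ whenever $|S_t\setminus K|\le\eta|S_t|$. This proves statement~1, which implies statement~2.

For statement~3, compute the $\ell$ infinite sets only at times divisible by $\ell$. During the round of $\ell$ steps that begins at such a time, output one currently unseen string from each set in turn. Eventually every round contains a correct output, and any $2\ell$ consecutive steps contain a complete round.
\end{proof}

For the converse, we build one enumeration that is valid for all the languages of Lemma~\ref{lem:hard} at once.

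\begin{lemma}\label{lem:nonunif-lower}
Let $\C$ be finitely closed, and let $1/\kappa(\C)<\eta<1$. Then statements 1, 2 and 3 of Theorem~\ref{thm:nonuniform} fail.
\end{lemma}
\begin{proof}
Since statement~1 implies statement~2, it suffices to refute statements 2 and 3. Suppose one of them holds with parameter $\ell$. Fix $\eta_0\in(1/\kappa(\C),\eta)$, and apply Lemma~\ref{lem:hard} with $N>\ell/c$.

Fix an ordering of $U$ of type $\NN$. At times that are perfect squares, the adversary presents the first unseen string of $U$. At all other times it cycles through $x=1,\dots,N$ and presents an unseen string of $I_x$. This sequence lists all of $U$. By part (a) of Lemma~\ref{lem:hard}, at most $\eta_0n+N+\sqrt n+1$ of its first $n$ strings lie outside any given $K_B$. So it is an enumeration with noise rate $\eta$ of every $K_B$.

There are finitely many $K_B$, and $W$ is finite. Hence there is a time $t$ at which $W\subseteq S_t$ and the algorithm's guarantee has taken effect for every $K_B$. Consider the list at time $t$ in the case of statement~2, or the outputs at times $t,\dots,t+\ell-1$ in the case of statement~3. These at most $\ell$ strings include a correct one for each $K_B$, and correct strings lie outside $W$. Since $\ell<cN$, this contradicts part (b) of Lemma~\ref{lem:hard}.
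\end{proof}

Lemmas~\ref{lem:nonunif-upper} and~\ref{lem:nonunif-lower} prove Theorem~\ref{thm:nonuniform}. We finish by showing that every order occurs.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
All three collections are countable and finitely closed. The first two are closed and have $\NC_0\le1$, because a finite affine subspace or coset has at most one point.

\emph{Affine subspaces.} Let $(L_{s,1},L_{s,2})$, $s\in[m]$, be independent $2$-conflicts. Put $V_0=\QQ^D$ and $V_s=V_{s-1}\cap L_{s,1}$. By independence, $V_s$ and $V_{s-1}\cap L_{s,2}$ are infinite. Since $L_{s,1}\cap L_{s,2}$ is finite, $V_{s-1}$ is not contained in $L_{s,1}$. So the dimension drops at every step, and $m\le D$. The order is $1$.

\emph{Cosets.} For a prime $p$, the $D+1$ congruences
\[
x_1\equiv0,\quad\dots,\quad x_D\equiv0,\quad x_1+\dots+x_D\equiv1\pmod p
\]
define cosets with empty intersection, and any $D$ of them have a common solution. By the Chinese remainder theorem, the conflicts for distinct primes are independent. So the order is at least $D+1$.

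Suppose now that $(L_1,\dots,L_k)$ is a conflict with $k=D+2$ in which any $k-1$ members have infinite intersection. Choose $y_t\in\bigcap_{a\ne t}L_a$. The vectors $(y_t,1)\in\ZZ^{D+1}$ satisfy a relation $\sum_t\alpha_t(y_t,1)=0$ whose integer coefficients have greatest common divisor $1$. Choose integers $\beta_t$ with $\sum_t\beta_t\alpha_t=1$. For every $s$,
\[
z:=\sum_t\beta_t\alpha_ty_t=\sum_{t\ne s}(\beta_t-\beta_s)\alpha_ty_t,
\]
and the coefficients on the right sum to $1$. Thus $z\in L_s$ for every $s$.

After translating by $-z$, the $L_a$ are subgroups whose intersection is finite, and therefore equals $\{0\}$. Choose nonzero $u_t\in\bigcap_{a\ne t}L_a$. As $k>D$, there is an integer relation $\sum_t\gamma_tu_t=0$ with some $\gamma_s\ne0$. The nonzero vector $\gamma_su_s=-\sum_{t\ne s}\gamma_tu_t$ then lies in every $L_a$, a contradiction. So the order is exactly $D+1$.

\emph{Regular languages.} Fix $k\ge2$. For each prime $p\ge k$, split the residues modulo $p$ into $k$ nonempty classes. Let $L_{p,a}$ be the set of strings whose length modulo $p$ is not in class $a$. These regular languages form a $k$-conflict for each $p$, and the conflicts are independent by the Chinese remainder theorem. Since $k$ was arbitrary, the order is infinite.
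\end{proof}

\section{Closing Remarks}

For intersection-closed collections, one parameter determines how much noise list generation can tolerate. It is the same parameter for uniform generation, non-uniform generation, and generation in the limit, and it allows only the thresholds $1,\frac12,\frac13,\dots$ and $0$.

Three questions are left open. First, we do not determine the list size at the critical rate $\eta=1/\kappa$ itself. Second, our bound on the list size below the threshold is exponential in a power of $1/(1-\kappa\eta)$. For convexity spaces of bounded Radon number the known bound is polynomial~\cite{HL21}, and it would be interesting to match this for every order. Third, we do not determine the list thresholds of collections that are not intersection-closed. Our upper bounds for $\Cb$ apply to $\C$, but they need not be tight. For instance, partition $U$ into infinitely many infinite columns, and let each language omit one column. Two unseen strings from different columns always form a valid list, although the closure has infinite order.

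\end{document}
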